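\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\N}{\mathcal N}
\newcommand{\RR}{\mathfrak R}
\newcommand{\Bcap}{\mathrm{Bcap}}
\newcommand{\BScap}{\mathrm{BScap}}
\newcommand{\ball}{\overline{\mathrm B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title[Scaling limit of the branching capacity]{A short proof of the scaling limit of the branching capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

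\begin{document}

\begin{abstract}
Bai, Delmas and Hu proved that the rescaled branching capacity of $\Z^d$, $d\ge5$, converges vaguely to the Brownian snake capacity. We give a short proof under the same assumptions. We insert the hitting function of the Brownian snake into the one-step recursion of the branching random walk, bound the error in $\ell^1$ by Taylor's formula, and sum by parts. The proof needs no invariance principle and no uniform estimate on the discrete hitting probabilities.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Galton--Watson tree with offspring distribution $\mu$, and a probability distribution $\theta$ on $\Z^d$. Under $\PP_x$, the root is placed at $x\in\Z^d$, and every other vertex is displaced from its parent by an independent step of law $\theta$. The set of occupied sites is the range $\mathscr R$ of this branching random walk. We work in dimension $d\ge5$, under the assumptions
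\begin{align}
&\text{$\mu$ is critical, with variance $\sigma^2\in(0,\infty)$;}\label{hyp-mu}\\
&\text{$\theta$ is symmetric and irreducible, and }\sup_{r>0}\,r^d\,\theta(\{x:|x|\ge r\})<\infty.\label{hyp-theta}
\end{align}
In particular $\theta$ has a finite fourth moment. Its covariance matrix is denoted by $M_\theta$.

Let $Lf(x):=\sum_y\theta(y)\big(f(x+y)-f(x)\big)$ be the generator of the $\theta$-random walk and $g(x):=\sum_{k\ge0}\theta^{*k}(x)>0$ its Green function, so that $Lg=-\ind_{\{0\}}$. By Uchiyama \cite[Theorem 2]{Uchiyama}, as $x\to\infty$,
\begin{equation}\label{green}
g(x)\sim c_g\,|M_\theta^{-1/2}x|^{2-d}
\quad\text{with}\quad
c_g:=\frac{\Gamma(\frac{d-2}2)}{2\pi^{d/2}\sqrt{\det M_\theta}}.
\end{equation}
Zhu \cite{Zhu} introduced the branching capacity of a finite set $A\subset\Z^d$. It is given by
\begin{equation}\label{def-Bcap}
\Bcap(A):=\lim_{x\to\infty}\frac{p_A(x)}{g(x)},
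\quad\text{where}\quad p_A(x):=\PP_x(\mathscr R\cap A\ne\emptyset).
\end{equation}
The existence of this limit is proved again in Remark \ref{rem:exist}. For $A\subset\R^d$, we let $\Bcap(A)$ be the supremum of $\Bcap$ over the finite subsets of $A\cap\Z^d$.

Our tool for estimating limits such as \eqref{def-Bcap} is the following linear inequality.

\begin{proposition}\label{prop:flux}
Let $d\ge5$ and assume \eqref{hyp-theta}. Let $q:\Z^d\to\R$ be such that $q/g$ has a finite limit at infinity, and let $\eta:\Z^d\to[0,1]$ equal $1$ outside a finite set. If $\eta\,Lq\ge h$ for some $h\in\ell^1(\Z^d)$, then
\[
\lim_{x\to\infty}\frac{q(x)}{g(x)}\le\sum_{\Z^d}\,(q\,L\eta-h).
\]
\end{proposition}

Since Zhu's work, the branching capacity has been compared with a Riesz capacity by Asselah, Schapira and Sousi \cite{ASS}, and extended to stable offspring distributions by Aurillard \cite{Aurillard}. Its value on the range of a random walk was studied by Schapira \cite{Schapira} and by Bai, Delmas and Hu \cite{BDH5}.

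The continuous analogue of $\Bcap$ was defined by Bai, Delmas and Hu \cite{BDH}. Let $\RR$ be the range of the Brownian snake in $\R^d$ and $\N_x$ its excursion measure from $x$, see Le Gall \cite{LeGall}. We normalize $\N_x$ so that the duration of the excursion has density $(2\pi t^3)^{-1/2}$, see Remark \ref{rem:norm}. The Brownian snake capacity of a bounded set $A$ is
\begin{equation}\label{def-BScap}
\BScap(A):=\lim_{x\to\infty}|x|^{d-2}u_A(x),
\quad\text{where}\quad u_A(x):=\N_x(\RR\cap A\ne\emptyset).
\end{equation}
Write $K^\eps$ for the closed $\eps$-neighborhood of $K$. The next statement is contained in \cite[Theorem 1.2 and Proposition 1.3]{BDH}, and we give it an independent proof.

\begin{proposition}\label{prop:BScap}
Let $d\ge5$. The limit \eqref{def-BScap} exists and is finite for every compact set $K$ and every bounded open set $D$. Moreover,
\begin{equation}\label{regular}
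\BScap(K)=\lim_{\eps\to0}\BScap(K^\eps)
\quad\text{and}\quad
\BScap(D)=\sup_{K\subset D,\ K\text{ compact}}\BScap(K).
\end{equation}
\end{proposition}

As in \cite{BDH}, the second formula defines $\BScap(D)$ when the open set $D$ is unbounded. The purpose of this note is to give a simpler proof of the main result of that paper.

\begin{theorem}[{\cite[Theorem 1.4]{BDH}}]\label{thm:main}
Let $d\ge5$, assume \eqref{hyp-mu} and \eqref{hyp-theta}, and set $c_\theta:=2/(\sigma^2c_g)$. For every compact set $K\subset\R^d$ and every open set $D\subset\R^d$,
\begin{align}
\limsup_{n\to\infty}\frac{\Bcap(nK)}{n^{d-4}}&\le c_\theta\,\BScap(M_\theta^{-1/2}K),\label{upper}\\
\liminf_{n\to\infty}\frac{\Bcap(nD)}{n^{d-4}}&\ge c_\theta\,\BScap(M_\theta^{-1/2}D).\label{lower}
\end{align}
\end{theorem}

\begin{remark}\label{rem:norm}
Two normalizations are displayed in \cite[Section 2.2]{BDH}: the above density for the duration, and the tail $1/(2t)$ for the maximal lifetime. They differ by a factor $2$, since the first one gives the tail $1/t$, see \cite[Chapter XII]{RY}. The constant $c_\theta$ is computed in \cite{BDH} from the first one, which we therefore keep. Thus $\N_x$ is twice the measure $\mathbb N_x$ of \cite{LeGall}. If $\BScap$ is defined from $\mathbb N_x$ instead, then $c_\theta$ has to be doubled.
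\end{remark}

The only earlier proof that we know of is the one in \cite{BDH}. It obtains the limit of $n^2p_{nK}(nx)$ from the invariance principle of Janson and Marckert \cite{JM}, and then exchanges the limits in $n$ and $x$. This exchange requires a uniform rate in \eqref{def-Bcap}, which is \cite[Theorem 1.1]{BDH}. That rate rests on infinite trees, on the Green function of a killed walk and on the hitting estimates of \cite{Zhu}.

We use none of these results. Instead we compare $p_{nK}$ on the whole lattice with a rescaled smooth modification of the function $u$. The latter satisfies the required discrete inequality up to an error of $\ell^1$ norm $o(n^{d-4})$, and Proposition \ref{prop:flux} turns this into an inequality between capacities. Besides the basic properties of the Brownian snake and textbook facts on the Laplacian, we quote only \eqref{green} and the equation \eqref{pde} below.

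The ingredients have a history. Nonlinear recursions were used to study the maximal displacement of a branching random walk by Lalley and Shao \cite{LS}, by Zhu \cite[Section 10]{Zhu}, who applies a comparison principle, and by Hou and Zhu \cite{HZ}. Comparison in $L^1$ through Kato's inequality \cite{Kato} is classical for semilinear equations, see B\'enilan, Brezis and Crandall \cite{BBC}. Testing against a power of a cutoff function is a device found in Baras and Pierre \cite{BP} and in Dhersin and Le Gall \cite{DLG}. Finally, Proposition \ref{prop:flux} is a lattice counterpart of the cutoff formula in the proof of \cite[Theorem 1.2]{BDH}.

\medskip

Section \ref{sec:snake} deals with the Brownian snake and proves Proposition \ref{prop:BScap}. Theorem \ref{thm:main} is derived in Section \ref{sec:main} from Proposition \ref{prop:flux}, whose proof occupies Section \ref{sec:flux}.

\medskip

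We write $a\lesssim b$ if $a\le Cb$ with a constant $C$ that depends neither on $n$ nor on the space variable. The closed ball with center $y$ and radius $r$ is $\ball(y,r)$, and $a^+:=\max(a,0)$.

\section{The Brownian snake capacity: Proof of Proposition \ref{prop:BScap}}\label{sec:snake}

We use the following facts from \cite[Chapters IV--VI]{LeGall}. The range $\RR$ is $\N_x$-a.e.\ compact. The quantity $u_A(x)$ is unchanged when the same isometry is applied to $A$ and $x$, and $u_A(x)=a^2u_{aA}(ax)$ for $a>0$. For $K$ compact, $u_K$ is finite and smooth on $K^c$, and
\begin{equation}\label{pde}
\Delta u_K=2u_K^2\quad\text{on }K^c.
\end{equation}
(In \cite{LeGall} this is the equation $\Delta u=4u^2$ for $u=u_K/2$.) By scaling, there is a finite constant $b$ such that
\begin{equation}\label{ball}
u_{\ball(y,r)}(x)=b\,r^{-2}\quad\text{whenever }|x-y|=2r.
\end{equation}
We have $b>0$ because, given the lifetime process, each path of the snake is a Brownian path.

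\begin{lemma}\label{lem:u}
Let $K\subset\ball(0,1)$ be compact. Then $\BScap(K)$ exists and is finite. For some $C=C(d)$ and all $|x|\ge4$,
\begin{equation}\label{u-est}
\big|\,|x|^{d-2}u_K(x)-\BScap(K)\big|\le C\,|x|^{-1}
\quad\text{and}\quad
|\nabla^3u_K(x)|\le C\,|x|^{-d-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $|x|\ge2$ we have $K\subset\ball(0,|x|/2)$, so $u_K(x)\le4b|x|^{-2}$ by \eqref{ball}. Since $u_K$ is subharmonic, the maximum principle improves this to
\begin{equation}\label{u-bound}
u_K(x)\le b\,(|x|/2)^{2-d}\quad\text{for }|x|\ge2.
\end{equation}

On $\{0<|y|<1/2\}$, the Kelvin transform $v(y):=|y|^{2-d}u_K(y/|y|^2)$ is therefore bounded by $2^{d-2}b$, and its Laplacian $\Delta v=2|y|^{d-4}v^2$ is bounded as well. Hence $v$ is the sum of the Newtonian potential of a bounded function on this ball and of a bounded harmonic function, whose singularity at $0$ is removable. Both terms are Lipschitz on $\ball(0,1/4)$, with constants depending only on $d$. As $v(x/|x|^2)=|x|^{d-2}u_K(x)$, the first estimate follows, with $\BScap(K)=v(0)$.

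For $R\ge4$, the function $f(y):=R^{d-2}u_K(Ry)$ solves $\Delta f=2R^{4-d}f^2$ on $\{1/2<|y|<2\}$, where it is bounded uniformly in $R$ and $K$ by \eqref{u-bound}. Bounds on a function and on its Laplacian give interior bounds on its gradient \cite[Theorem 3.9]{GT}. Applying this to $f$, then to its first and second derivatives, we bound $\nabla^3f$ on the unit sphere. This is the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:BScap}]
By scaling, it is enough to consider subsets of $\ball(0,1)$. Let $(K_j)$ be a monotone sequence of compact subsets of this ball, with limit $A$, and let $|x|\ge4$. Then $u_{K_j}(x)\to u_A(x)$; for a decreasing sequence, this uses the compactness of $\RR$ and the finiteness of $u_{K_1}(x)$. Letting $j\to\infty$ in \eqref{u-est} gives
\[
\big|\,|x|^{d-2}u_A(x)-\lim_j\BScap(K_j)\big|\le C\,|x|^{-1}.
\]
So $\BScap(A)$ exists and equals $\lim_j\BScap(K_j)$. Apply this to closed neighborhoods decreasing to $K$, and to compact sets increasing to $D$.
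\end{proof}

\section{Comparison of the two capacities: Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\Lambda_n:=n^{-1}M_\theta^{-1/2}$. For $A\subset\R^d$, set
\[
A_{(n)}:=\{x\in\Z^d:\Lambda_nx\in A\}=(nM_\theta^{1/2}A)\cap\Z^d.
\]
After replacing $K$ and $D$ by their images under $M_\theta^{1/2}$, we have to compare $\Bcap(A_{(n)})$ with $c_\theta n^{d-4}\BScap(A)$, for $A=K$ and $A=D$. We write $Y:=M_\theta^{-1/2}X$, where $X$ has law $\theta$. The vector $Y$ is centered, has identity covariance, and $\EE|Y|^4<\infty$.

\subsection{Preliminaries}

We begin with the discrete version of \eqref{pde}.

\begin{lemma}\label{lem:eq}
There are a constant $\kappa>0$ and a continuous function $\Phi$ on $I:=[0,1-\mu(0)]$ such that, for every $A\subset\Z^d$,
\begin{equation}\label{discrete}
p_A\in I\quad\text{and}\quad Lp_A=\Phi(p_A)\quad\text{on }\Z^d\setminus A.
\end{equation}
Moreover $\Phi(t)\sim\sigma^2t^2/2$ as $t\to0$, and
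\begin{equation}\label{Phi}
\Phi(t)-\Phi(s)\ge\kappa\,(t^2-s^2)\quad\text{for }s\le t\text{ in }I.
\end{equation}
\end{lemma}

\begin{proof}
The function $F(t):=1-\sum_k\mu(k)(1-t)^k$ is an increasing homeomorphism from $[0,1]$ onto $I$. Splitting the tree at its root gives $p_A=F(p_A+Lp_A)$ outside $A$. This is \eqref{discrete} with $\Phi(t):=F^{-1}(t)-t$. The behavior of $\Phi$ at $0$ follows from $F(t)=t-\sigma^2t^2/2+o(t^2)$.

Let $\kappa:=(1-\mu(1))/2>0$. Since $\mu$ has mean $1$, for $t\in[0,1)$ we have
\[
0<F'(t)\le\mu(1)+(1-\mu(1))(1-t)=1-2\kappa t.
\]
For $t$ in the interior of $I$ and $r:=F^{-1}(t)\ge t$, we get $\Phi'(t)=1/F'(r)-1\ge1-F'(r)\ge2\kappa t$, which proves \eqref{Phi}.
\end{proof}

Next we estimate the error made when a smooth function is inserted into \eqref{discrete}.

\begin{lemma}\label{lem:taylor}
Let $K$ be compact, and let $U:\R^d\to[0,\infty)$ be smooth and equal to $u_K$ outside a bounded set. Define
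\[
w_n(x):=\frac{2}{\sigma^2n^2}\,U(\Lambda_nx),\qquad x\in\Z^d.
\]
For $n$ large, $w_n$ takes its values in $I$, and
\begin{gather}
\lim_{x\to\infty}\frac{w_n(x)}{g(x)}=c_\theta\,n^{d-4}\,\BScap(K),\label{w-limit}\\
Lw_n-\Phi(w_n)=\frac{(\Delta U-2U^2)\circ\Lambda_n}{\sigma^2n^4}+e_n,
\quad\text{with}\quad\sum_{\Z^d}|e_n|=o(n^{d-4}).\label{w-eq}
\end{gather}
\end{lemma}

\begin{proof}
The first claim holds since $U$ is bounded, and \eqref{w-limit} follows from \eqref{green} and \eqref{def-BScap}.

Let $\rho(z):=(1+|z|)^{-d-1}$. By Lemma \ref{lem:u} and scaling, $|\nabla^3U|\lesssim\rho$, and also $U^2\lesssim\rho$ because $2(d-2)\ge d+1$. Comparison with an integral gives $\sum_{x\in\Z^d}\rho(\Lambda_nx+a)\lesssim n^d$, uniformly in $a\in\R^d$. By Taylor's formula,
\[
\Big|Lw_n(x)-\frac{\Delta U(\Lambda_nx)}{\sigma^2n^4}\Big|
\lesssim n^{-5}\,\EE\Big[|Y|^3\int_0^1\rho\Big(\Lambda_nx+\frac{tY}n\Big)\,\mathrm dt\Big].
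\]
Summing over $x$ inside the expectation, we see that these errors add up to $O(n^{d-5})$. For the nonlinear term, note that $2U(\Lambda_nx)^2/(\sigma^2n^4)=\sigma^2w_n(x)^2/2$. As $w_n\to0$ uniformly,
\[
\sum_{\Z^d}\Big|\Phi(w_n)-\frac{\sigma^2}2w_n^2\Big|=o(1)\sum_{\Z^d}w_n^2=o(n^{d-4}).\qedhere
\]
\end{proof}

We shall also use Kato's inequality, which on the lattice is immediate from the definition of $L$: for every bounded function $f$,
\begin{equation}\label{kato}
L(f^+)\ge\ind_{\{f>0\}}\,Lf.
\end{equation}

\subsection{Open sets: Proof of \texorpdfstring{\eqref{lower}}{the lower bound}}

Let $D$ be open and $K\subset D$ compact. In view of \eqref{regular}, it is enough to show that
\begin{equation}\label{lower2}
c_\theta\,n^{d-4}\,\BScap(K)-\Bcap(D_{(n)})\le o(n^{d-4}).
\end{equation}
By monotonicity we may assume that $D$ is bounded. Let $\psi:\R^d\to[0,1]$ be smooth, equal to $0$ in a neighborhood of $K$ and to $1$ in a neighborhood of $D^c$. We apply Lemma \ref{lem:taylor} to $U:=\psi u_K$, extended by $0$ on $K$. Note that $\Delta U=2U^2$ on $D^c$.

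Put $p:=p_{D_{(n)}}$ and $q:=(w_n-p)^+$. A point where $q>0$ lies outside $D_{(n)}$, because $p=1$ on $D_{(n)}$. At such a point, \eqref{kato}, \eqref{discrete} and \eqref{w-eq} give
\[
Lq\ge\Phi(w_n)-\Phi(p)+e_n\ge-|e_n|.
\]
At the other points $Lq\ge0$. Proposition \ref{prop:flux}, with $\eta=1$ and $h=-|e_n|$, yields $\lim q/g\le\sum|e_n|$. By \eqref{def-Bcap} and \eqref{w-limit}, this limit is the positive part of the left-hand side of \eqref{lower2}, which is thus proved. \qed

\subsection{Compact sets: Proof of \texorpdfstring{\eqref{upper}}{the upper bound}}

We now reverse the roles of $p$ and $w_n$. Since $w_n$ is of order $n^{-2}$, it cannot dominate $p$ on the target set. The cutoff $\eta$ will remove this set, at a cost that is small when $U$ is large around it. Fix a nonempty compact set $K$ and two numbers $\eps,\lambda>0$.

\medskip
\noindent\textbf{Step 1: A supersolution which is large on $K^\eps$.}
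Let $u:=u_{K^\eps}$. Suppose that $z$ is at distance $\eps+r$ from $K$, with $0<r\le\eps$. On the segment from $z$ to a nearest point of $K$, take $y$ with $|z-y|=2r$. Then $\ball(y,r)\subset K^\eps$, so $u(z)\ge br^{-2}$ by \eqref{ball}. Hence $u$ tends to infinity, uniformly, at the boundary of $K^\eps$.

Choose a smooth, concave, non-decreasing function $T$ on $[0,\infty)$ which is the identity on $[0,\lambda]$ and is constant on $[2\lambda,\infty)$. It satisfies $T(t)^2\ge t^2\,T'(t)$. This is obvious for $t\ge2\lambda$, and for $t\le2\lambda$ concavity gives
\[
T(t)\ge T(t/2)+\frac t2\,T'(t)=t\,\frac{1+T'(t)}2\ge t\sqrt{T'(t)}.
\]
Set $U:=T(u)$ outside $K^\eps$ and $U:=T(2\lambda)$ on $K^\eps$. This function is constant in a neighborhood of $K^\eps$, hence smooth on $\R^d$, and it equals $u$ outside a bounded set. Outside $K^\eps$ we have $\Delta U\le T'(u)\Delta u=2u^2T'(u)\le2U^2$. Therefore
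\begin{equation}\label{super}
\Delta U\le2U^2\ \text{ on }\R^d\qquad\text{and}\qquad U\ge\lambda\ \text{ on }K^\eps.
\end{equation}
Let $w_n$ and $e_n$ be given by Lemma \ref{lem:taylor} for the compact set $K^\eps$ and this function $U$.

\medskip
\noindent\textbf{Step 2: The cutoff.}
Fix a smooth function $\psi:\R^d\to[0,1]$, independent of $\lambda$, equal to $0$ on $K$ and to $1$ outside $K^\eps$. Let $\eta(x):=\psi(\Lambda_nx)^6$. We claim that, uniformly on $\Z^d$,
\begin{equation}\label{eta}
L\eta\le C_1\,n^{-2}\eta^{2/3}+o(n^{-4}),
\end{equation}
where $C_1$ depends only on $\psi$ and $\theta$. Indeed, with $a:=\psi(\Lambda_nx)\in[0,1]$ and $\delta:=\psi(\Lambda_nx+Y/n)-a$, Taylor's formula for the sixth power gives
\[
L\eta(x)=\EE\big[(a+\delta)^6-a^6\big]\le6a^5\,\EE[\delta]+120\,\big(a^4\,\EE[\delta^2]+\EE[\delta^6]\big).
\]
Since $Y$ is centered, $|\EE[\delta]|\lesssim n^{-2}$. Since $|\delta|\lesssim\min(1,|Y|/n)$, we have $\EE[\delta^2]\lesssim n^{-2}$ and $n^4\,\EE[\delta^6]\lesssim\EE[\min(|Y|^4,|Y|^6n^{-2})]$. The last expectation tends to $0$ by dominated convergence, and \eqref{eta} follows.

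\medskip
\noindent\textbf{Step 3: Conclusion.}
Put $p:=p_{K_{(n)}}$ and $q:=(p-w_n)^+\le1$. At a point outside $K_{(n)}$ where $q>0$, we combine \eqref{kato}, \eqref{discrete}, \eqref{w-eq} and \eqref{super}, and then use \eqref{Phi}, to get
\[
Lq\ge\Phi(p)-\Phi(w_n)-e_n\ge\kappa\,(q^2+2qw_n)-|e_n|.
\]
As $Lq\ge0$ where $q=0$, and $\eta=0$ on $K_{(n)}$, we have on the whole lattice
\[
\eta\,Lq\ge h:=\kappa\,\eta\,(q^2+2qw_n)-|e_n|.
\]
For each $n$, the functions $q/g$ and $w_n/g$ are bounded and $g$ is square summable, so $h\in\ell^1(\Z^d)$. Proposition \ref{prop:flux}, together with \eqref{def-Bcap} and \eqref{w-limit}, gives
\begin{equation}\label{upper2}
\Bcap(K_{(n)})-c_\theta\,n^{d-4}\,\BScap(K^\eps)
\le\sum_{\Z^d}\big(q\,L\eta-\kappa\eta q^2-2\kappa\eta qw_n\big)+o(n^{d-4}).
\end{equation}

Outside $(K^\eps)_{(n)}$, the function $\eta$ attains its maximum, so $L\eta\le0$ and the summand is non-positive. On $(K^\eps)_{(n)}$ we have $w_n\ge2\lambda/(\sigma^2n^2)$. The geometric mean of three nonnegative numbers is at most their sum, so on this set
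\[
C_1n^{-2}\eta^{2/3}q\le\kappa\eta q^2+2\kappa\eta qw_n+\frac{C_1^3}{2\kappa^2n^6w_n}.
\]
By \eqref{eta} and $q\le1$, the summand is then at most $C_1^3\sigma^2/(4\kappa^2\lambda n^4)+o(n^{-4})$. The set $(K^\eps)_{(n)}$ has $O(n^d)$ points, so \eqref{upper2} implies that
\[
\limsup_{n\to\infty}\frac{\Bcap(K_{(n)})}{n^{d-4}}\le c_\theta\,\BScap(K^\eps)+\frac{C_2}\lambda,
\]
where $C_2$ does not depend on $\lambda$. Let $\lambda\to\infty$, and then let $\eps\to0$ using \eqref{regular}. This proves \eqref{upper}. \qed

\section{Summation by parts: Proof of Proposition \ref{prop:flux}}\label{sec:flux}

Since $\theta$ is symmetric, $L$ is a bounded self-adjoint operator on $\ell^2(\Z^d)$. Since $d\ge5$, this space contains $g$ by \eqref{green}, and hence $q$. For $t\ge1$, it also contains
\[
\chi_t:=\min(1,tg)\quad\text{and}\quad\nu_t:=-L\chi_t.
\]
The function $\chi_t$ is a minimum of two superharmonic functions, so $\nu_t\ge0$. As $g(0)\ge1$,
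\[
\langle g,\nu_t\rangle=\langle-Lg,\chi_t\rangle=\chi_t(0)=1.
\]
Thus $g\nu_t$ is a probability measure on $\Z^d$. When $t\to\infty$, we have $\chi_t\uparrow1$, so $\nu_t\to0$ pointwise and this measure escapes to infinity. Integrating $q/g$ against it, we obtain
\begin{equation}\label{mass}
\lim_{t\to\infty}\langle q,\nu_t\rangle=\lim_{x\to\infty}\frac{q(x)}{g(x)}.
\end{equation}
For $t$ large, $\chi_t=1$ on the finite set $\{\eta\ne1\}$, and then $\chi_t\eta=\chi_t+(\eta-1)$. It follows that
\[
\sum_{\Z^d}\chi_th\le\langle\chi_t\eta,Lq\rangle=\langle L(\chi_t\eta),q\rangle=\langle L\eta,q\rangle-\langle\nu_t,q\rangle.
\]
We conclude by letting $t\to\infty$, using dominated convergence on the left and \eqref{mass} on the right. \qed

\begin{remark}\label{rem:exist}
For completeness, we check that the limit \eqref{def-Bcap} exists for a fixed finite set $A$. The expected number of particles in $A$ bounds $p_A$, so $p_A(x)\le\sum_{a\in A}g(x-a)\lesssim g(x)$. By Lemma \ref{lem:eq}, the function $f:=-Lp_A$ satisfies $|f(y)|\lesssim g(y)^2\lesssim(1+|y|)^{-d-1}$. Self-adjointness gives $p_A(x)=\sum_yg(x-y)f(y)$. The terms with $|y-x|<|x|/2$ contribute $O(|x|^{1-d})$. In the other terms $g(x-y)/g(x)$ is bounded, and it tends to $1$ for fixed $y$. Hence $p_A(x)/g(x)\to\sum_yf(y)$.
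\end{remark}

\begin{remark}
The tail bound in \eqref{hyp-theta} entered only through \eqref{green} and the fourth moment. Theorem \ref{thm:main} therefore holds for every symmetric irreducible $\theta$ with a finite fourth moment whose Green function satisfies \eqref{green}.
\end{remark}

\end{document}
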